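\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\calX}{\mathcal{X}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\om}{\omega}
\newcommand{\sig}{\ensuremath{\sigma}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Unprovability of Countable Compactness\\
for Measures on $\sigma$-Algebras of Borel Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
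\maketitle

\begin{abstract}
We construct an explicit probability measure, defined on a \sig-algebra of
Borel subsets of $[0,1]$, that is countably compact if and only if the
Continuum Hypothesis (CH) holds. This settles Fremlin's Problem~FN: the
statement that all measures on such \sig-algebras are countably compact,
which was known to follow from CH, is equivalent to it. We also prove that
the same statement for measures with separable measure algebra is
independent of ZFC${}+\neg$CH. The construction rests on a nonmeasurable
set that carries a product measure, but on which two coordinates cannot be
glued together.
\end{abstract}

\section{Introduction}
Many constructions in probability theory require some compactness of the
underlying measure. Marczewski \cite{Marczewski} isolated a form of it that
makes no reference to a topology. A measure is \emph{countably compact} if
it is inner regular with respect to a family in which every sequence with
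the finite intersection property has a common point. This suffices for
Kolmogorov's extension theorem, and Pachl \cite{Pachl} showed that it is
exactly the condition under which disintegrations always exist.

Borel probabilities on Polish spaces have this property, since they are
inner regular with respect to compact sets. One might expect the same of a
measure defined on only some of the Borel sets. Such a measure, however,
need not extend to all of them, and its domain may contain few compact sets.
It is always \emph{perfect}, that is, countably compact on each countably
generated sub-\sig-algebra. But perfect measures that are not countably
compact were found by Vinokurov and Makhkamov and by Musia\l{} (see
\cite{Musial} and \cite[\S451]{MT}). Fremlin asked the following
\cite[Problem FN]{Problems}; the question is the subject of \cite{BP}.
\begin{quote}
Let $\mu$ be a probability measure on a \sig-algebra of Borel subsets of a
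Polish space. Must $\mu$ be countably compact?
\end{quote}

The known results point towards a positive answer. Fremlin \cite{Fremlin}
proved that these measures are \emph{weakly $\alpha$-favourable}, a
game-theoretic weakening of countable compactness, and that they are
countably compact when the \sig-algebra has $\aleph_1$ generators. Hence the
answer is positive under CH. Borodulin-Nadzieja and Plebanek \cite{BP}
proved in ZFC that each of them is the image of a \emph{regularly
monocompact} measure, for which only decreasing sequences are required to
have a common point. An example in \cite{Fremlin} separates monocompactness
from countable compactness for general measure spaces. As far as we know,
Problem~FN itself has remained open in the absence of CH.

We show here that the answer is negative \emph{whenever} CH fails, and that
a single measure, defined without any choices, is a counterexample. Its
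measure algebra is not separable, and this cannot be avoided in general: we
prove that Martin's Axiom gives a positive answer for separable measure
algebras. On the other hand, there is a separable counterexample in the
random real model.

The plan has a parallel in S\'anchez Terraf's work on bisimulation \cite{ST}. There
the extension theorem of \L{}o\'s and Marczewski \cite{Los} is applied to a
nonmeasurable set, giving two Markov processes that cannot be amalgamated
over a common image. The example is then placed in a space of low
descriptive complexity, which yields an unprovability result. We likewise
let a nonmeasurable set carry a measure so as to block an amalgamation, this
time of two coordinates of a product, and then code the result in a Polish
space. Thick subsets of products also underlie the examples in
\cite{Musial}. Our criterion for countable compactness is a variant of
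Pachl's, and the failure of CH enters through Sierpi\'nski's free pair
argument, in the form made familiar by Freiling \cite{Freiling}.

Section~\ref{sec:background} collects the background and proves the
criterion. In Section~\ref{sec:extensions} we show that a product of
$\aleph_2$ factors loses countable compactness when it is restricted to the
injective functions. Section~\ref{sec:counterexample} realizes this
restriction by Borel sets and solves Problem~FN.
Section~\ref{sec:analysis} examines which features of the counterexample are
necessary, and contains the results on separable measure algebras.

\section{Background}\label{sec:background}
\subsection{Measure spaces}
All measures are probability measures. The Borel \sig-algebra of a
topological space $Z$ is $\B(Z)$, and $\cont:=2^{\aleph_0}$. We write $\C$
for the Cantor group $2^\om$ and $m$ for its Haar measure. If $w$ is a
finite sequence, $[w]$ is the set of its infinite extensions, in $\C$ or in
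$\om^\om$ according to the context. We use three standard facts from
\cite{Kechris}: uncountable Polish spaces are Borel isomorphic to $[0,1]$;
non-atomic Borel probabilities on them are isomorphic to Lebesgue measure;
and nonempty Borel sets are continuous images of $\om^\om$.

Let $(Z,\Sigma,\mu)$ be a probability space. A \emph{hull} of $H\subseteq Z$
is a set $\widehat H\in\Sigma$ of least measure containing $H$. Hulls are
unique up to null sets. If $A\in\Sigma$, then $\widehat H\cap A$ is a hull
of $H\cap A$, and $\bigcup_j\widehat{H_j}$ is a hull of the countable union
$\bigcup_jH_j$. We call $H$ \emph{thick} if its outer measure is $1$, that
is, if it meets every set of positive measure.

The \emph{measure algebra} of $\mu$ is $\Sigma$ modulo null sets. It is
\emph{separable} if it is so in the metric $\mu(A\mathbin\triangle A')$.

\begin{definition}
A \emph{model} of $\mu$ is a probability space $(X,\calX,\lambda)$ together
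with a measure-preserving isomorphism between the measure algebras of $\mu$
and $\lambda$. A set $B\in\calX$ \emph{represents} $A\in\Sigma$ if their
classes correspond. The model is \emph{compact} if $X$ is a compact
Hausdorff space and $\lambda$ is a complete Radon measure.
\end{definition}

Every measure has a compact model, namely the Stone space of its measure
algebra \cite[411P]{MT}. We also need a consequence of the Lifting Theorem.

\begin{lemma}\label{l:density}
In any probability space $(X,\calX,\lambda)$ one can assign to each
$B\in\calX$ a subset $B^\circ\in\calX$ of the same measure, in such a way
that
\[B_1^\circ\cap\dots\cap B_n^\circ\neq\emptyset
\quad\Longrightarrow\quad\lambda(B_1\cap\dots\cap B_n)>0.\]
\end{lemma}
\begin{proof}
By \cite[341K]{MT}, there is a Boolean homomorphism $\theta$ from the
completion of $\calX$ to itself that sends null sets to $\emptyset$ and
changes each set by a null set. Take $B^\circ\in\calX$ inside
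$B\cap\theta(B)$ and of measure $\lambda(B)$. If $\bigcap_iB_i$ is null,
then $\bigcap_iB_i^\circ\subseteq\theta(\bigcap_iB_i)=\emptyset$.
\end{proof}

\subsection{Countably compact measures}
A measure $\mu$ on $\Sigma$ is \emph{inner regular} with respect to
$\calK\subseteq\Sigma$ if
$\mu(A)=\sup\{\mu(K):K\in\calK,\ K\subseteq A\}$ whenever $\mu(A)>0$.

\begin{definition}
A family $\calK$ of sets is \emph{countably compact} if every sequence in
$\calK$ with the finite intersection property has nonempty intersection. It
is \emph{monocompact} if every decreasing sequence of nonempty members has
nonempty intersection. A measure on $\Sigma$ is \emph{countably compact}
(\emph{regularly monocompact}) if it is inner regular with respect to a
countably compact (monocompact) subfamily of $\Sigma$.
\end{definition}

The positive result mentioned in the Introduction reads as follows.

\begin{theorem}[Fremlin \cite{Fremlin}; see also \cite{BP}]\label{th:fremlin}
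If $Z$ is Polish and $\Sigma\subseteq\B(Z)$ is generated by at most
$\aleph_1$ sets, then every measure on $\Sigma$ is countably compact.
\end{theorem}

The case of this theorem that we need, in which CH holds, will also be
obtained in Corollary~\ref{c:positive}.

A model of $\mu$ determines which finite intersections have positive
measure. In general it says nothing about whether a countable intersection
is empty. Countable compactness amounts to the possibility of choosing
representatives that do carry this information.

\begin{definition}
A \emph{tracing} of $\mu$ in a model $(X,\calX,\lambda)$ is a map
$A\mapsto A^\sharp$ from $\Sigma$ to $\calX$ such that $A^\sharp$ represents
$A$ and, for every sequence $(A_n)$ in $\Sigma$,
\[\bigcap_nA_n^\sharp\neq\emptyset\quad\Longrightarrow\quad
\bigcap_nA_n\neq\emptyset.\]
\end{definition}

The next proposition is a variant of Pachl's characterization by
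disintegrations \cite{Pachl}.

\begin{prop}\label{p:tracing}
\begin{enumerate}
\item A countably compact measure has a tracing in each of its models.
\item A measure that has a tracing in some compact model is countably
compact.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\calK$ witness that $\mu$ is countably compact. For $A\in\Sigma$
choose countably many sets $K_{A,j}\in\calK$ inside $A$ that cover almost
all of $A$; if $A$ is null, choose none. Let $B_{A,j}$ represent $K_{A,j}$,
and put $A^\sharp:=\bigcup_jB_{A,j}^\circ$. This set represents $A$.

Suppose $x\in\bigcap_nA_n^\sharp$, and take $j_n$ with
$x\in B_{A_n,j_n}^\circ$. By Lemma~\ref{l:density}, finite intersections of
the sets $B_{A_n,j_n}$ have positive measure. The same then holds for the
sets $K_{A_n,j_n}$, so these have a common point. It lies in every $A_n$.

(2) Apply Lemma~\ref{l:density} to $(Z,\Sigma,\mu)$. Given $A\in\Sigma$ and
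$\epsilon>0$, put $A_0:=A$ and proceed as follows. Choose a compact set
$L_i\subseteq A_i^\sharp$ with
$\lambda(A_i^\sharp\setminus L_i)<\epsilon2^{-i-1}$, choose
$D_i\subseteq A_i$ in $\Sigma$ represented by $L_i$, and put
$A_{i+1}:=D_i^\circ$. Then $K:=\bigcap_iA_i$ is a subset of $A$ of measure
at least $\mu(A)-\epsilon$. Hence $\mu$ is inner regular with respect to the
family of all sets $K$ obtained in this way.

Let $(K^n)$ be a sequence in this family with the finite intersection
property, and let $A_i^n$, $L_i^n$, $D_i^n$ be the sets used to build $K^n$.
Since $K^n\subseteq(D_i^n)^\circ$, finite intersections of the sets $D_i^n$
have positive measure. So the compact sets $L_i^n$ have the finite
intersection property, and therefore a common point. This point belongs to
every $(A_i^n)^\sharp$, whence
$\bigcap_nK^n=\bigcap_{n,i}A_i^n\neq\emptyset$.
\end{proof}

\section{Extensions of measures}\label{sec:extensions}
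\L{}o\'s and Marczewski \cite{Los} proved that a measure can be extended to
one more set $V$ so that $V$ receives its outer measure. In particular, a
thick set can be declared to have measure $1$. We need this case, for
several sets at once and pulled back along a map.

\begin{lemma}\label{l:extension}
Let $(X,\calX,\lambda)$ be a probability space and $f:Z\to X$ a map. Let
$\calE$ be a nonempty family of subsets of $Z$, closed under countable
intersections, such that $f(E)$ is thick for every $E\in\calE$. Let $\Sigma$
be the \sig-algebra generated by $\calE$ and the sets $f^{-1}(B)$ with
$B\in\calX$. Then:
\begin{enumerate}
\item for each $A\in\Sigma$ there are $B\in\calX$ and $E\in\calE$ with
$A\cap E=f^{-1}(B)\cap E$;
\item the formula $\mu(A):=\lambda(B)$ defines a measure on $\Sigma$, and
$(X,\calX,\lambda)$ is a model of $\mu$ in which $B$ represents $A$.
\end{enumerate}
\end{lemma}
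\begin{proof}
The sets $A$ with property (1) form a \sig-algebra that contains the
generators. If $(B,E)$ and $(B',E')$ both serve for $A$, then
$B\mathbin\triangle B'$ misses the thick set $f(E\cap E')$, so it is null.
Thus $\mu$ is well defined. For the same reason, disjoint members of
$\Sigma$ correspond to almost disjoint members of $\calX$, and this gives
countable additivity. Each $E\in\calE$ has measure $1$, so $A$ and
$f^{-1}(B)$ differ by a null set. Hence $B\mapsto f^{-1}(B)$ induces an
isomorphism of measure algebras.
\end{proof}

When $\calE=\{Z\}$ we say that $\mu$ is \emph{induced} by $f$. Its domain is
then $\{f^{-1}(B):B\in\calX\}$.

Add to $\C$ a point $*$ of measure zero, to be read as ``undefined''. For an
infinite set $T$, let
\[X_T:=(\C\cup\{*\})^T,\]
with the product \sig-algebra $\calX_T$ and the product measure $\lambda_T$.
Every set in $\calX_T$ \emph{depends on} a countable $J\subseteq T$, in the
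sense that membership of $x$ is determined by $x|J$. Let
\[V_T:=\{x\in X_T:\text{ there are no }s\neq t\text{ with }x(s)=x(t)\in\C\}\]
be the set of injective partial functions from $T$ to $\C$.

Among countably many coordinates, the probability that two agree is zero.
Countably many observations therefore cannot detect a restriction to $V_T$.
A tracing, however, commits itself to all coordinates at once, and for each
of them it may discard only one null set. If $T$ is large, there are two
coordinates whose null sets ignore each other.

\begin{lemma}\label{l:free}
Suppose $|T|\geq\aleph_2$ and $J_t\subseteq T$ is countable for each
$t\in T$. Then there are distinct $s,t\in T$ with $s\notin J_t$ and
$t\notin J_s$.
\end{lemma}
\begin{proof}
Take $T_0\subseteq T$ of size $\aleph_1$. Choose $s$ outside
$T_0\cup\bigcup_{t\in T_0}J_t$, and then $t\in T_0\setminus J_s$.
\end{proof}

\begin{theorem}\label{th:no-gluing}
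Suppose $|T|\geq\aleph_2$, and let $f:Z\to X_T$ be a map whose range is
thick and contained in $V_T$. The measure $\mu$ induced by $f$ has no
tracing in $(X_T,\calX_T,\lambda_T)$. In particular, it is not countably
compact.
\end{theorem}
\begin{proof}
Suppose that $A\mapsto A^\sharp$ is a tracing. For $t\in T$ and
$w\in2^{<\om}$ put
\[B_{t,w}:=\{x\in X_T:x(t)\in[w]\},\qquad A_{t,w}:=f^{-1}(B_{t,w}).\]
Both $B_{t,w}$ and $A_{t,w}^\sharp$ represent $A_{t,w}$. Hence
\[N_t:=\bigcup_{w\in2^{<\om}}\bigl(B_{t,w}\setminus A_{t,w}^\sharp\bigr)\]
is a null set in $\calX_T$. It depends on a countable set $J_t$. Take $s$
and $t$ as in Lemma~\ref{l:free}.

For $x\in X_T$, let $r(x)$ be the result of overwriting $x(s)$ with $x(t)$,
and let $\pi(x)$ be the result of exchanging these two coordinates. The
point $r(x)$ differs from $x$ at most at $s\notin J_t$, and from $\pi(x)$ at
most at $t\notin J_s$. Therefore
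\[r^{-1}(N_t)=N_t,\qquad r^{-1}(N_s)=\pi^{-1}(N_s).\]
Since $\pi$ preserves $\lambda_T$, both sets are null. Choose $x$ outside
them with $v:=x(t)\in\C$, and put $y:=r(x)$. Then $y(s)=y(t)=v$ and
$y\notin N_s\cup N_t$, so
\[y\in\bigcap_n\bigl(A_{s,v|n}^\sharp\cap A_{t,v|n}^\sharp\bigr).\]
By the definition of a tracing, some $z\in Z$ belongs to all the sets
$A_{s,v|n}$ and $A_{t,v|n}$. This means that $f(z)(s)=f(z)(t)=v$, which
contradicts $f(z)\in V_T$.

The last assertion follows from Proposition~\ref{p:tracing}(1).
\end{proof}

The law of $r(x)$ amalgamates two copies of the product measure, one seen
from $s$ and the other from $t$, by identifying these coordinates. Each copy
alone can be carried by $V_T$, but the amalgam is concentrated on a
measurable set disjoint from $V_T$. This obstruction plays the role that the
missing semi-pullback plays in \cite{ST}.

\section{The counterexample}\label{sec:counterexample}
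It remains to obtain a map as in Theorem~\ref{th:no-gluing} from a Polish
space. Thickness concerns only countably many coordinates at a time, so we
may use partial functions with countable domain, and these can be listed.
Let
\[Z_0:=\bigl\{\bigl((t_n,v_n)\bigr)_{n\in\om}\in(\C\times\C)^\om:
t_n\neq t_k\text{ and }v_n\neq v_k\text{ whenever }n\neq k\bigr\}.\]
This is an uncountable $G_\delta$ subset of a compact metrizable space,
hence an uncountable Polish space. Take $\C$ itself as the set of
coordinates, and define $f_0:Z_0\to X_\C$ by
\[f_0(z)(t):=\begin{cases}v_n&\text{if }t=t_n,\\
*&\text{if }t\notin\{t_n:n\in\om\}.\end{cases}\]

\begin{lemma}\label{l:thick}
The range of $f_0$ is thick and contained in $V_\C$.
\end{lemma}
\begin{proof}
The inclusion holds because the $v_n$ are distinct. Let $B\in\calX_\C$ have
positive measure. It depends on a countably infinite set
$J=\{t_n:n\in\om\}$, enumerated without repetitions. For almost every $x$,
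the values $x(t_n)$ are distinct elements of $\C$. Choose such an $x$ in
$B$, and let $z:=((t_n,x(t_n)))_n\in Z_0$. Then $f_0(z)$ agrees with $x$ on
$J$, so $f_0(z)\in B$.
\end{proof}

Let $\mu_0$ be the measure induced by $f_0$, and let $\Sigma_0$ be its
domain.

\begin{lemma}\label{l:borel}
$\Sigma_0\subseteq\B(Z_0)$.
\end{lemma}
\begin{proof}
The \sig-algebra $\Sigma_0$ is generated by the sets
\[\{z:f_0(z)(t)\in[w]\}=\bigcup_n\{z:t_n=t\text{ and }v_n\in[w]\}
\qquad(t\in\C,\ w\in2^{<\om}),\]
each of which is a countable union of closed sets.
\end{proof}

\begin{theorem}\label{th:main}
The following are equivalent:
\begin{enumerate}
\item The Continuum Hypothesis.
\item Every measure on a \sig-algebra of Borel subsets of a Polish space is
countably compact.
\item Every measure on a \sig-algebra of Borel subsets of $[0,1]$ is
countably compact.
\item The measure $\mu_0$ is countably compact.
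\end{enumerate}
\end{theorem}
\begin{proof}
A Polish space has at most $\cont$ Borel sets, so (1) implies (2) by
Theorem~\ref{th:fremlin}, or by Corollary~\ref{c:positive} below. Clearly
(2) implies (3). By Lemma~\ref{l:borel}, a Borel isomorphism from $Z_0$ to
$[0,1]$ carries $\mu_0$ to a measure of the kind considered in (3), so (3)
implies (4). Finally, if CH fails, then $|\C|\geq\aleph_2$. By
Lemma~\ref{l:thick} and Theorem~\ref{th:no-gluing}, $\mu_0$ is then not
countably compact.
\end{proof}

In particular, if ZFC is consistent, it does not decide Problem~FN. The
construction also shows that the number of generators in Fremlin's theorem
cannot be increased.

\begin{corollary}\label{c:aleph2}
If CH fails, there is a \sig-algebra generated by $\aleph_2$ many $F_\sigma$
subsets of $Z_0$ that carries a measure which is not countably compact.
\end{corollary}
\begin{proof}
Take $T\subseteq\C$ of size $\aleph_2$. The map $z\mapsto f_0(z)|T$ has
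thick range contained in $V_T$, so Theorem~\ref{th:no-gluing} applies to it.
The domain of the induced measure is generated by the sets in the proof of
Lemma~\ref{l:borel} with $t\in T$.
\end{proof}

The failure can be expressed directly in terms of conditional measures, even
if their domains are allowed to vary as in \cite{Pachl}.

\begin{corollary}
If CH fails, $\mu_0$ has no disintegration along $f_0$. More precisely,
there is no family $(\mu_x)_{x\in X_\C}$ of probability measures on $Z_0$,
each with its own domain, such that for every $B\in\calX_\C$ we have
$\mu_x(f_0^{-1}(B))=1$ for almost all $x\in B$.
\end{corollary}
\begin{proof}
Suppose there is such a family. For $A\in\Sigma_0$ choose $B$ with
$A=f_0^{-1}(B)$. Let $A^\sharp\in\calX_\C$ be a subset of $B$, of the same
measure, on which $\mu_x(A)=1$. If $x\in\bigcap_nA_n^\sharp$, then
$\mu_x(\bigcap_nA_n)=1$. So we have a tracing, contrary to
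Theorem~\ref{th:no-gluing}.
\end{proof}

\section{Further analysis of the construction}\label{sec:analysis}
The proof of Theorem~\ref{th:no-gluing} has two noticeable features. It
combines two sequences of sets that were chosen without regard to each
other, and it uses uncountably many independent coordinates. We examine them
in turn.

The first feature is essential, since decreasing sequences cause no trouble.

\begin{prop}\label{p:mono}
The measure $\mu_0$ is regularly monocompact.
\end{prop}
\begin{proof}
Consider the sets
\[A(J,L):=\{z\in Z_0:f_0(z)|J\in L\},\]
where $J\subseteq\C$ is countably infinite and $L$ is a nonempty compact
subset of $\C^J$ consisting of injective functions. The injective functions
form a conull Borel subset of $\C^J$, and the product measure on $\C^J$ is
inner regular with respect to compact sets. So $\mu_0$ is inner regular with
respect to the sets $A(J,L)$.

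Suppose $A(J',L')\subseteq A(J,L)$ and $y\in L'$. A list of the graph of $y$
is a point of $A(J',L')$, hence of $A(J,L)$. It follows that $J\subseteq J'$
and $y|J\in L$.

Now let the sets $A(J_n,L_n)$ decrease, and put $J:=\bigcup_nJ_n$. By the
previous paragraph, the nonempty compact sets $\{y\in\C^J:y|J_n\in L_n\}$
decrease. Let $y$ be a common point. It is injective on each of the
increasing sets $J_n$, and hence on $J$. A list of its graph belongs to
every $A(J_n,L_n)$.
\end{proof}

Whether the second feature is essential depends on the axioms. Let $\Null$
be the ideal of $m$-null subsets of $\C$. Recall that $\add(\Null)$ is the
least number of null sets with non-null union, $\cov(\Null)$ is the least
number of null sets that cover $\C$, and $\non(\Null)$ is the least size of
a non-null set. Martin's Axiom implies $\add(\Null)=\cont$. After adding
$\aleph_2$ random reals to a model of CH, we have $\non(\Null)=\aleph_1$ and
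$\cov(\Null)=\cont=\aleph_2$. See \cite{BJ} for these facts.

We begin with a positive result. Its proof follows branches through Souslin
schemes, as is done for the games in \cite{Fremlin,BP}.

\begin{theorem}\label{th:positive}
Let $Z$ be Polish and let $\mu$ be a measure on $\Sigma\subseteq\B(Z)$.
Suppose $\mu$ has a compact model $(X,\calX,\lambda)$ in which every union
of fewer than $\cont$ null sets is null. Then $\mu$ is countably compact.
\end{theorem}
\begin{proof}
By Proposition~\ref{p:tracing}(2), it is enough to find a tracing. List the
nonempty members of $\Sigma$ as $(A_\alpha)_{\alpha<\cont}$, allowing
repetitions. Fix continuous surjections $g_\alpha:\om^\om\to A_\alpha$, and
put $A_\alpha^w:=g_\alpha([w])$ for $w\in\om^{<\om}$. Thus
$A_\alpha^\emptyset=A_\alpha$ and
$A_\alpha^w=\bigcup_jA_\alpha^{w^\frown j}$. For each $H\subseteq Z$ choose
$h(H)\in\calX$ representing a hull of $H$, with $h(\emptyset)=\emptyset$.

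Let $\calH_\alpha$ be the family of finite intersections of sets $A_\beta^w$
with $\beta\leq\alpha$. It has fewer than $\cont$ members. By the properties
of hulls, the sets
\begin{gather}
\bigl(h(H)\cap h(A_\beta)\bigr)\setminus h(H\cap A_\beta),\label{eq:meet}\\
h(H\cap A_\beta^w)\setminus\bigcup_jh\bigl(H\cap A_\beta^{w^\frown j}\bigr)
\label{eq:split}
\end{gather}
are null. Let $N_\alpha$ be their union over all $H\in\calH_\alpha$,
$\beta\leq\alpha$ and $w\in\om^{<\om}$. By hypothesis, $N_\alpha$ is null.
Put $\emptyset^\sharp:=\emptyset$. For nonempty $A\in\Sigma$, put
$A^\sharp:=h(A)\setminus N_\alpha$, where $\alpha$ is the least index of
$A$. Then $A^\sharp$ represents $A$.

Suppose $x\in\bigcap_nA_{\alpha_n}^\sharp$, where each $\alpha_n$ is a least
index. We construct $b_0,b_1,\ldots\in\om^\om$ so that, for every $n$,
\[x\in h(H_n),\qquad\text{where }H_n:=\bigcap_{i\leq n}A_{\alpha_i}^{b_i|n}.\]
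For $n=0$ this holds because $H_0=A_{\alpha_0}$. Assume that it holds for
$n$, and let $\alpha:=\max\{\alpha_0,\dots,\alpha_{n+1}\}$. Then
$x\notin N_\alpha$. Since $x$ avoids the sets \eqref{eq:meet}, we have
$x\in h(H_n\cap A_{\alpha_{n+1}})$. Since $x$ avoids the sets
\eqref{eq:split}, whenever $H\in\calH_\alpha$ satisfies $x\in h(H)$ and
$H\subseteq A_{\alpha_i}^w$ with $i\leq n+1$, there is $j$ with
$x\in h(H\cap A_{\alpha_i}^{w^\frown j})$. Finitely many applications of
this fact extend each of $b_0,\dots,b_{n+1}$ to length $n+1$ and give
$x\in h(H_{n+1})$.

As $h(\emptyset)=\emptyset$, we can choose $z_n\in H_n$. For $n\geq i$ we
have $z_n\in g_{\alpha_i}([b_i|n])$. By continuity, $(z_n)$ converges to
$g_{\alpha_i}(b_i)\in A_{\alpha_i}$. This is true for every $i$, so the
limit lies in $\bigcap_iA_{\alpha_i}$.
\end{proof}

\begin{corollary}\label{c:positive}
A measure $\mu$ on a \sig-algebra $\Sigma$ of Borel subsets of a Polish
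space $Z$ is countably compact in each of the following cases:
\begin{enumerate}
\item CH holds;
\item $\add(\Null)=\cont$ and the measure algebra of $\mu$ is separable.
\end{enumerate}
\end{corollary}
\begin{proof}
Under CH, every compact model satisfies the hypothesis of
Theorem~\ref{th:positive}. In case (2), take a sequence $(A_n)$ in $\Sigma$
that is dense in the measure algebra. Let $\lambda$ be the completed image
of $\mu$ under the map $z\mapsto(\chi_{A_n}(z))_n$ from $Z$ to $\C$. This
gives a compact model. A set is $\lambda$-null if and only if it contains no
atom and is null for the non-atomic part of $\lambda$. That part is either
zero or isomorphic to a multiple of $m$. Hence unions of fewer than
$\add(\Null)$ null sets are null.
\end{proof}

So under Martin's Axiom no counterexample has a separable measure algebra.
To see that some hypothesis is needed here, we replace the coincidence of
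two coordinates by an equation in the group $\C$.

\begin{example}\label{ex:separable}
Let
\[Z_1:=\bigl\{(x,(a_n),(b_n))\in\C\times\C^\om\times\C^\om:
x\neq a_n+b_k\text{ for all }n,k\bigr\}.\]
This is a $G_\delta$ set, hence a Polish space. Let $f_1:Z_1\to\C$ be the
projection to the first coordinate. For $a,b\in\C$, let $F_a$ be the set of
points of $Z_1$ for which $a$ occurs among the $a_n$, and $G_b$ the set of
those for which $b$ occurs among the $b_n$. For nonempty countable
$I,J\subseteq\C$ put
\[E_{I,J}:=\bigcap_{a\in I}F_a\cap\bigcap_{b\in J}G_b.\]
These sets are Borel, and their family is closed under countable
intersections. Listing $I$ and $J$, with repetitions if necessary, we see
that
\begin{equation}\label{eq:projection}
f_1(E_{I,J})=\C\setminus(I+J).
\end{equation}
This set has countable complement, so it is thick.
Lemma~\ref{l:extension} now gives a measure $\mu_1$ on a \sig-algebra
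$\Sigma_1\subseteq\B(Z_1)$ that has $(\C,\B(\C),m)$ as a model. Every $F_a$
and every $G_b$ has measure $1$.
\end{example}

The compactness of $\mu_1$ is equivalent to the existence of a set like the
one with which Sierpi\'nski showed, under CH, that iterated integrals may
differ.

\begin{prop}\label{p:sierpinski}
The measure $\mu_1$ is countably compact if and only if there is
$S\subseteq\C\times\C$ such that $\{b:(a,b)\in S\}$ is null for every $a$
and $\{a:(a,b)\notin S\}$ is null for every $b$.
\end{prop}
\begin{proof}
Such an $S$ exists if and only if there are null sets $N_a$ and $N_b'$
($a,b\in\C$) with
\begin{equation}\label{eq:cover}
a+b\in N_a\cup N_b'\qquad\text{for all }a,b\in\C.
\end{equation}
Indeed, given $S$, take $N_a:=\{a+b:(a,b)\in S\}$ and
$N_b':=\{a+b:(a,b)\notin S\}$. Given the null sets, take
$S:=\{(a,b):a+b\in N_a\}$. In both directions we use that $m$ is invariant
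under translations.

Suppose that $\mu_1$ is countably compact, and take a tracing in
$(\C,\B(\C),m)$. The sets
\[N_a:=\bigcup_{w\in2^{<\om}}\Bigl([w]\setminus
\bigl(F_a\cap f_1^{-1}([w])\bigr)^\sharp\Bigr),\qquad
N_b':=\C\setminus G_b^\sharp\]
are null. If $x\notin N_a\cup N_b'$, then $G_b$ and the sets
$F_a\cap f_1^{-1}([x|n])$, for $n\in\om$, have a common point. Thus
$x\in f_1(F_a\cap G_b)$, and $x\neq a+b$ by \eqref{eq:projection}. This
proves \eqref{eq:cover}.

Conversely, assume \eqref{eq:cover}. Consider the sets
$E_{I,J}\cap f_1^{-1}(L)$, where $L\subseteq\C$ is compact and disjoint from
$N_a$ for all $a\in I$ and from $N_b'$ for all $b\in J$. By
Lemma~\ref{l:extension}(1), $\mu_1$ is inner regular with respect to them.
Take a sequence of these sets, given by $(I_n,J_n,L_n)$, with the finite
intersection property. The compact sets $L_n$ then have a common point $x$.
Put $I:=\bigcup_nI_n$ and $J:=\bigcup_nJ_n$. For $a\in I$ and $b\in J$ we
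have $x\notin N_a\cup N_b'$, so $x\neq a+b$. By \eqref{eq:projection}, some
point of $E_{I,J}$ projects to $x$. It belongs to every member of the
sequence.
\end{proof}

\begin{theorem}\label{th:separable}
Consider the statement that every measure with separable measure algebra,
defined on a \sig-algebra of Borel subsets of a Polish space, is countably
compact. It is true if $\add(\Null)=\cont$ and false if
$\non(\Null)<\cov(\Null)$. Hence, if ZFC is consistent, it is independent of
ZFC${}+\cont=\aleph_2$.
\end{theorem}
\begin{proof}
The first assertion is Corollary~\ref{c:positive}(2). For the second, we
recall the well-known argument that $\non(\Null)<\cov(\Null)$ excludes a set
$S$ as in Proposition~\ref{p:sierpinski}. Let $D\subseteq\C$ be a non-null
set of size $\non(\Null)$. The null sets $\{b:(a,b)\in S\}$, for $a\in D$,
are too few to cover $\C$. If $b$ is outside all of them, then $D$ is
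contained in the null set $\{a:(a,b)\notin S\}$, which is absurd. So $\mu_1$
is not countably compact, although its measure algebra is that of $m$. Each
of the two hypotheses is consistent with $\cont=\aleph_2$.
\end{proof}

\section{Conclusions \& Open Problems}
Problem~FN has a positive answer exactly when CH holds. One measure decides
the matter: the law of continuum many independent random reals, carried by
the Polish space of countable injective lists. When CH fails, this measure
is not countably compact and has no disintegration along its coordinate map,
although it is regularly monocompact.

For separable measure algebras the value of the continuum does not settle
the question. Theorem~\ref{th:separable} leaves a gap between its two
hypotheses, and we do not know whether the separable statement implies
$\add(\Null)=\cont$.

Our method also leaves open whether every measure on a \sig-algebra of Borel
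sets is regularly monocompact. By \cite{BP}, this would follow if regular
monocompactness passed to image measures. The obstruction used here involves
only two coordinates, and a decreasing sequence of sets can avoid it as soon
as both have appeared. A counterexample to the weaker property would
therefore seem to need a different kind of obstruction.

\end{document}
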